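\documentclass[a4paper,onecolumn]{revtex4-1}

\usepackage{amsmath,amssymb,amsthm}

\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\ketbra}[2]{\ket{#1}\!\bra{#2}}
\newcommand{\im}{\mathrm{i}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\Imag}{\operatorname{Im}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}

\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{Exact control protocol of equally spaced quantum systems
with an optimal order of square pulses}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An exact protocol is given that drives an $N$-level system with equal energy gaps $\mu$ from any
pure state to any other, using alternating square pulses of one field of amplitude $\cE$. It applies
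to the truncated harmonic oscillator for every $N$, and more generally to ladders whose squared
couplings grow at a bounded and slowly varying rate. Neither a rotating wave nor a strong field
approximation is made. The protocol has $O(N)$ cycles, contains $O(N+\mu\sqrt N/\cE)$ pulses and
lasts a time $O(\sqrt N/\cE+N/\mu)$. The numbers of cycles and pulses are of optimal order for all
amplitudes, and the time is of optimal order for $\cE\sqrt N\le\mu$. In that regime an arbitrary
state costs at most a constant times the time needed just to reach the top level. The pulse widths are
determined by an explicit recursion followed by a contracting iteration.
\end{abstract}

\maketitle

\section{Introduction}

A basic task of quantum control is to bring a system to a prescribed state with a classical field.
Controllability tells us whether this can be done. A control protocol has to supply the field, and it is
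judged by how many pulses and how much time it needs. If the transitions of an $N$-level system have
distinct frequencies, they can be addressed one at a time, and $O(N)$ pulses prepare any state within the
rotating wave approximation \cite{sgrr,tang0}. If all energy gaps are equal, a resonant field drives all
transitions at once and this method is lost. The standard example is the truncated harmonic oscillator.
Such truncated ladders are realized by quantum Zeno dynamics and by photon blockade
\cite{raimond,signoles,bretheau,chakram}.

Tang and Fu \cite{tang} introduced protocols made of cycles of alternating square pulses, and gave
formulas for their $2(N-1)$ parameters for three types of systems. Their evolution operators rely on a
strong field approximation, and each cycle has its own coupling operator. They treat equal gaps only for
$N=3$, with the help of a direct coupling between the first and third levels.

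For general $N$ and a single field, Schirmer, Fu and Solomon proved that the truncated oscillator
and many other equally spaced ladders are controllable \cite{sfs,fss}. General constructions on Lie groups
then give a finite number of pulses, but not its dependence on $N$ \cite{dalessandro}. For generic pairs of
Hamiltonians, Lloyd and Maity argue that $O(N^2)$ pulses produce any unitary, on the basis of conjectures
checked numerically \cite{lloyd}. Proven polynomial bounds use additional resources, such as $N$ diagonal
controls \cite{lee}, an auxiliary qubit \cite{law}, or level selective phase gates \cite{krastanov}. In blockaded
cavities the pulses are found by numerical optimization \cite{chakram,yuan}. We know of no earlier
polynomial bound on the pulses or the time needed to prepare all states of the truncated oscillator with a
single field.

In this work we give such a protocol, with costs that match the lower bounds up to constant factors. It is
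exact at every field amplitude. The field moves the system along small loops in phase space. A loop
shifts the energy of the top level and does little to the others, so it detaches one state from the ladder.
A slow drift between the loops carries the rest of the wave function to the top, where a modulation of the
loop area transfers it into the detached state. All estimates are uniform in $N$.

Several ingredients are known. Commutators were used to single out the top transition in \cite{sfs}.
Detaching a level by a large energy shift is a form of Zeno dynamics \cite{facchi}, and emptying a system through
a small part of it is the idea of \cite{burgarth}. We also use the Magnus expansion \cite{magnus}, Kato's
smoothing estimates \cite{kato}, the multiplier and duality methods of linear control \cite{lions},
a Lyapunov type choice of the field \cite{mrt}, and exact control by linearization \cite{beauchard}.
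The versions that we need are proved below.

Section~\ref{sec:system} describes the system, states the result and derives the evolution operator of a
loop. Section~\ref{sec:chain} studies the ladder below the top level. The protocol is constructed in
Sec.~\ref{sec:protocol} and the lower bounds are proved in Sec.~\ref{sec:lower}.
Section~\ref{sec:conclusion} concludes.

We set $\hbar=1$, identify states that differ by a global phase, and write $\|\cdot\|$ for the norm of a
vector and the operator norm of a matrix.

\section{Control systems and time evolution operators}\label{sec:system}

\subsection{Control systems and protocol}

Let $N\ge2$, $\mu>0$ and $d_n>0$. The Hamiltonian is $H_0+f(t)V$, where
\begin{equation}
H_0=\mu\sum_{n=1}^N(n-1)\ketbra nn,\qquad
V=\sum_{n=1}^{N-1}d_n\bigl(\ketbra{n+1}{n}+\ketbra{n}{n+1}\bigr).
\end{equation}
Put $d_0=0$ and $D_n=d_n^2-d_{n-1}^2$. We assume
\begin{equation}\label{hyp}
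1\le D_n\le\Lambda\quad(1\le n\le N-1),\qquad |D_{n+1}-D_n|\le\kappa\quad(1\le n\le N-2).
\end{equation}
The number $1$ in the first condition fixes the unit of the field. The truncated oscillator,
$d_n=\sqrt n$, satisfies (\ref{hyp}) with $\Lambda=1$ and every $\kappa\ge0$. The lowest $N\le j/2$ levels
of a spin $j$, with $d_n^2=n(2j+1-n)/j$, satisfy it with $\Lambda=2$ and $\kappa=2/j$.
The largest coupling $d=d_{N-1}$ obeys
\begin{equation}\label{dsize}
N-1\le d^2\le\Lambda(N-1).
\end{equation}

A \emph{pulse} is an interval on which $f$ is constant and nonzero. A \emph{cycle} is specified by an integer
$l\ge1$, a phase $\theta\in\{\pi/2,\pi,3\pi/2,2\pi\}$ and a width $0<\tau<\pi/\mu$. It lasts a time
$2\pi(l+1)/\mu$. With time measured from its start,
\begin{equation}
f(t)=(-1)^k\cE\quad\text{if}\quad \Bigl|t-\frac{\theta+k\pi}{\mu}\Bigr|\le\frac\tau2,
\qquad k=0,\dots,2l-1,
\end{equation}
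and $f=0$ otherwise. As in \cite{tang}, it is a resonant train of positive and negative square pulses.
Here the pulses are separated by pauses, and $V$ and $\cE$ are the same in all cycles.

\begin{theorem}
For every $\Lambda\ge1$ there are constants $\kappa>0$ and $C$ with the following property.
Let $N\ge2$ and $\mu,\cE>0$ be arbitrary, and let the couplings satisfy (\ref{hyp}).

(i) Any state $\psi_{\rm in}$ can be driven exactly to any state $\psi_{\rm out}$ by at most $CN$ cycles.
The number of pulses $\mathcal N$ and the total time $\mathcal T$ satisfy
\begin{equation}\label{upper}
\mathcal N\le C\Bigl(N+\frac{\mu\sqrt N}{\cE}\Bigr),\qquad
\mathcal T\le C\Bigl(\frac{\sqrt N}{\cE}+\frac N\mu\Bigr).
\end{equation}

(ii) Starting from $\ket1$, almost every target requires at least $2N-2$ cycles. Even if all
piecewise constant fields with $|f|\le\cE$ are allowed, almost every target requires
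$\mathcal N\ge N/6$, and the target $\ket N$ requires
\begin{equation}\label{lower}
\mathcal N\ge\frac{\mu\sqrt{N-1}}{4\sqrt\Lambda\,\cE},\qquad
\mathcal T\ge\frac{\sqrt{N-1}}{2\sqrt\Lambda\,\cE}.
\end{equation}
\end{theorem}

Thus the worst case numbers of cycles and pulses are of order $N$ and $N+\mu\sqrt N/\cE$ at every amplitude.
For $\cE\sqrt N\le\mu$ the worst case time is of order $\sqrt N/\cE$.

From now on $C$ and $O(\cdot)$ denote bounds with constants that depend only on $\Lambda$ and may change
from line to line. We use one large parameter $\Delta$ and set
\begin{equation}
\delta=\Delta^{-12},\qquad \kappa=\frac1{2\Delta}.
\end{equation}
The constants are independent of $\Delta$ until it is fixed, in terms of $\Lambda$ alone, at the end of
Sec.~\ref{sec:signals}. All statements before that point hold for sufficiently large $\Delta$.

\subsection{Pulses and time evolution operator}

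Define
\begin{equation}
S=\sum_{n=1}^{N-1}\frac{d_n}{d}\ketbra{n+1}{n},\qquad X=S+S^\dagger,\qquad Y=\im(S-S^\dagger).
\end{equation}
Then $\|X\|,\|Y\|\le2$ and $[X,Y]=-2\im Z$, where
\begin{equation}\label{Z}
Z=[S,S^\dagger]=P-\mathcal D,\qquad P=\ketbra NN,\qquad
\mathcal D=\sum_{n=1}^{N-1}\frac{D_n}{d^2}\ketbra nn .
\end{equation}
So $Z$ is of order one on the top level and of order $1/N$ elsewhere. The following norms keep track of
this structure.

Count the levels from the top, $e_j=\ket{N-j}$ for $0\le j\le N-1$. Let $\rho$ be the diagonal matrix with
\begin{equation}
\rho e_j=\min\{\lambda^j,d\}\,e_j,\qquad \lambda=20\sqrt\Lambda .
\end{equation}
For a vector $v$ and a matrix $M$ put
\begin{equation}
\|v\|_\rho=\|\rho v\|,\qquad \|M\|_\rho=\|\rho M\rho\|,\qquad
|M|_\rho=\max\{\|\rho M\rho^{-1}\|,\|\rho^{-1}M\rho\|\}.
\end{equation}
We write $O_\rho(\eta)$ for a vector or matrix with $\|\cdot\|_\rho\le C\eta$. The norm $|\cdot|_\rho$ is
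submultiplicative and equals $\|\cdot\|$ on diagonal matrices. Since $1\le\rho\le d$, we have
$\|M\|\le\|M\|_\rho\le d^2\|M\|$ and $|M|_\rho\le\|M\|_\rho$. Moreover
\begin{equation}\label{rules}
\|LML'\|_\rho\le|L|_\rho\|M\|_\rho|L'|_\rho,\qquad
\|Lv\|_\rho\le|L|_\rho\|v\|_\rho,\qquad
\|Mv\|_\rho\le\|M\|_\rho\|\rho^{-1}v\|.
\end{equation}
Adjacent entries of $\rho$ differ by a factor of at most $\lambda$, and $\rho e_0=e_0$. Hence
\begin{equation}\label{XYZ}
|X|_\rho,\ |Y|_\rho\le2\lambda,\qquad \|Z\|_\rho\le1+\Lambda .
\end{equation}

In the interaction picture with respect to $H_0$, the Hamiltonian is exactly
$d\,f(t)(X\cos\mu t+Y\sin\mu t)$. The evolution operator therefore solves
\begin{equation}\label{path}
\mathrm dU=-\im(X\,\mathrm dx+Y\,\mathrm dy)\,U,\qquad (\dot x,\dot y)=d\,f(t)\,(\cos\mu t,\sin\mu t),
\end{equation}
and depends only on the path $(x,y)$. At the ends of a cycle $e^{-\im H_0t}=1$, so there $U$ is also the
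evolution operator in the laboratory frame. It will be useful to allow complex paths.

\begin{lemma}\label{lem:path}
Consider a piecewise smooth path in $\mathbb C^2$ from $(0,0)$ to $(x_1,y_1)$, with length
$\ell=\int(|\mathrm dx|+|\mathrm dy|)\le1/(16\lambda)$ and area
$\mathcal A=\frac12\int(x\,\mathrm dy-y\,\mathrm dx)$. Its evolution operator satisfies
\begin{equation}
\log U=-\im\,(x_1X+y_1Y+2\mathcal AZ)+O_\rho(\ell^3).
\end{equation}
\end{lemma}

\begin{proof}
Insert the Dyson series of $U$ into the power series of the logarithm. This gives $\log U=\sum_{k\ge1}L_k$,
where $L_k$ is a homogeneous polynomial of degree $k$ in the noncommuting symbols $X,Y$. The first terms are
$L_1=-\im(x_1X+y_1Y)$ and $L_2=\mathcal A[X,Y]=-2\im\mathcal AZ$. The sum of the moduli of the coefficients of
$L_k$ is at most the coefficient of $\zeta^k$ in $-\log(2-e^{\ell\zeta})$. Setting $\zeta=1/(2\ell)$ shows
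that this is at most $2(2\ell)^k$.

For $k\ge2$, $L_k$ vanishes when the symbols commute. Reorder each monomial into the form $X^iY^{k-i}$ by at
most $k^2$ exchanges of neighbours. The ordered monomials cancel, and each exchange leaves a product of
$[X,Y]$ with $k-2$ factors $X$ or $Y$. By (\ref{rules}) and (\ref{XYZ}),
$\|L_k\|_\rho\le Ck^2(4\lambda\ell)^k$. Summing over $k\ge3$ proves the lemma.
\end{proof}

Put $g=\cE d$ and use in every cycle
\begin{equation}\label{width}
l=\lceil\mu/g\rceil+\lceil\delta^{-1/2}\rceil,\qquad
\tau=\frac2\mu\arcsin\frac{\mu s}{4lg},
\end{equation}
where $0<s<1$ is a parameter. By (\ref{path}), each pulse moves the point $(x,y)$ by
\[
\frac{2g}{\mu}\sin\frac{\mu\tau}{2}\,(\cos\theta,\sin\theta)=\frac{s}{2l}(\cos\theta,\sin\theta),
\]
along an arc of length $O(|s|/l)$. The cycle thus moves it by $s$ in the direction $\theta$.
These statements remain true for complex $|s|<1$, and the evolution operator is holomorphic in $s$.
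To see this, parametrize each pulse by $t=(\theta+k\pi)/\mu+\tau\zeta$ with $|\zeta|\le1/2$, and note that
the argument of the arcsine has modulus at most $1/4$.

A \emph{block} with parameter $w$ consists of four cycles with
\begin{equation}\label{block}
(\theta,s)=(2\pi,\sqrt\delta+\delta),\quad(\pi/2,h),\quad(\pi,\sqrt\delta),\quad(3\pi/2,h),
\qquad h=\frac{\sqrt\delta\,(\Delta+w)}{2(1+q)},
\end{equation}
where $q=D_{N-1}/d^2\le1$. Real $w\in(-1,1)$ gives a physical field. The path follows a small rectangle
and ends at $(\delta,0)$.

To state its effect, write $Z/(1+q)=P-B-q/(1+q)$, with
\begin{equation}
B=\sum_{n=1}^{N-1}\frac{D_n-D_{N-1}}{d^2+D_{N-1}}\ketbra nn .
\end{equation}
For the oscillator $B=0$. In general, (\ref{hyp}) and (\ref{dsize}) give
\begin{equation}\label{B}
Be_0=Be_1=0,\qquad \|B\|\le\kappa,\qquad \|B\|_\rho\le\Lambda,\qquad
|B_{j+1,j+1}-B_{jj}|\le\kappa/d^2 .
\end{equation}

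\begin{lemma}\label{lem:block}
Up to a scalar factor, the evolution operator of a block is exactly $e^{-\im\delta H(w)}$, where
\begin{equation}\label{Heff}
H(w)=X+(\Delta+w)(P-B)+R(w),\qquad \|R(w)\|_\rho\le C\Delta^{-3}.
\end{equation}
The matrix $R(w)$ is holomorphic in $|w|<1$ and Hermitian for real $w$.
\end{lemma}

\begin{proof}
The path has length $O(\Delta\sqrt\delta)$. If its $8l$ arcs are replaced by their chords, its area becomes
$\sqrt\delta\,h$. Each replacement changes the area by $O(\Delta^2\delta/l^2)$, so
\[
2\mathcal A=\delta\,\frac{\Delta+w}{1+q}+O(\Delta^2\delta^{3/2}).
\]
Lemma~\ref{lem:path} gives (\ref{Heff}) with $R=O_\rho(\Delta^3\sqrt\delta)=O_\rho(\Delta^{-3})$.
The logarithm is holomorphic in $w$, and it is anti-Hermitian when the evolution operator is unitary.
\end{proof}

The remainder $R$ contains all counter-rotating effects. We never neglect it.
A sequence of blocks is exactly equivalent to evolution under $H(w(t))$, where $w(t)$ is a step function
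with steps of length $\delta$. In Secs.~\ref{sec:chain} and \ref{sec:protocol}, $t$ denotes this effective
time. A \emph{stage} is a sequence of $\lceil6d^2/\delta\rceil$ blocks. Its effective duration $T$ satisfies
$6d^2\le T\le7d^2$. We write $\|\cdot\|_2$ for the norm of $L^2(0,T)$, and suprema are taken over $[0,T]$.

\section{Dynamics below the top level}\label{sec:chain}

Let $\Pi=1-P$ be the projection onto $\cK=\operatorname{span}\{e_1,\dots,e_{N-1}\}$. On $\cK$ define
\begin{equation}
A=\Pi(X-\Delta B)\Pi,\qquad Y_1=\Pi Y\Pi,\qquad P_1=\ketbra{e_1}{e_1}.
\end{equation}
The matrix $A$ is real, symmetric and tridiagonal, and $\|A\|\le3$. The computation that gave (\ref{Z}) now
gives $\im[\Pi X\Pi,Y_1]=2(P_1-\mathcal D)$. By (\ref{B}), $\|[\Delta B,Y_1]\|\le2\Delta\kappa/d^2=1/d^2$.
Therefore
\begin{equation}\label{comm}
2P_1-\frac{2\Lambda+1}{d^2}\ \le\ \im[A,Y_1]\ \le\ 2P_1-\frac1{d^2}.
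\end{equation}
The upper bound will show that every state visits $e_1$ within one stage. The lower bound will show that no
state stays near $e_1$ for long.

\begin{lemma}\label{lem:chain}
(a) For every $\xi\in\cK$,
\begin{equation}\label{obs}
\int_0^T|\bra{e_1}e^{-\im At}\ket\xi|^2\,\mathrm dt\ge\|\xi\|^2 .
\end{equation}
(b) Every solution of $\im\dot\varphi=A\varphi+\chi(t)$ in $\cK$ satisfies
\begin{equation}\label{smooth}
\sup\|\varphi\|+\|\rho^{-1}\varphi\|_2\le C\bigl(\|\varphi(0)\|+\|\rho\chi\|_2\bigr).
\end{equation}
\end{lemma}

\begin{proof}
(a) Along $e^{-\im At}\xi$, the derivative of the expectation of $Y_1$ is the expectation of $\im[A,Y_1]$.
Its total change is at least $-4\|\xi\|^2$. By (\ref{comm}), twice the integral in (\ref{obs}) is then
at least $(T/d^2-4)\|\xi\|^2\ge2\|\xi\|^2$.

(b) We first show that $G=(z-A)^{-1}$ satisfies
\begin{equation}\label{res}
\|\rho^{-1}G\rho^{-1}\|\le C\qquad\text{for }\Imag z=d^{-2}.
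\end{equation}
This is clear for $|z|\ge4$, so let $|z|\le4$. We use the identity
$G^\dagger G=GG^\dagger=-d^2\Imag G$, where $\Imag G=(G-G^\dagger)/2\im$.

Put $u=Ge_1$. Then $\|u\|^2\le d^2|G_{11}|$ and $Au=zu-e_1$. The first component of the last equation gives
$|\bra{e_1}Y_1\ket u|=|zG_{11}-1|$. Hence
\[
\bra u\im[A,Y_1]\ket u=2\Imag z\,\bra uY_1\ket u+2\Imag\bra{e_1}Y_1\ket u\le12|G_{11}|+2 .
\]
The lower bound in (\ref{comm}) now yields $2|G_{11}|^2\le(2\Lambda+13)|G_{11}|+2$, so $|G_{11}|\le C$.

Let $c_j=d_{N-j}/d\le1$. For $j\le N/2$ we have $c_j^2\ge1/(2\Lambda)$. With $G_{0k}=0$, the rows of
$(z-A)G=1$ read
\[
c_{j+1}G_{j+1,k}=(z-A_{jj})G_{jk}-c_jG_{j-1,k}-\delta_{jk}.
\]
Since $|z-A_{jj}|\le5$ and $7\sqrt{2\Lambda}\le\lambda/2$, induction gives
$|G_{jk}|\le(\lambda/2)^{j-1}\max\{1,|G_{1k}|\}$ for $j\le N/2$. As $G$ is symmetric,
\[
|G_{jk}|\le C(\lambda/2)^{j+k}\qquad(j,k\le N/2).
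\]
Write $\rho^{-1}=\sigma+\sigma'$, where $\sigma$ is the part on the levels with $\lambda^j<d$. These levels have
$j<N/2$, because $\lambda^{N/2}\ge\sqrt{\Lambda N}\ge d$. Thus
$\|\sigma G\sigma\|\le C\sum_{j,k}2^{-j-k}\le C$. The identity for $G^\dagger G$ gives
$\|G\sigma\|,\|\sigma G\|\le Cd$. Together with $\|\sigma'\|\le1/d$ and $\|G\|\le d^2$, this proves (\ref{res}).

Now let $\varphi(0)=0$, and extend $\chi$ by zero beyond $T$. The transforms
$\hat\varphi(z)=\int_0^\infty e^{\im zt}\varphi\,\mathrm dt$ and $\hat\chi(z)$ are related by
$\hat\varphi=G\hat\chi$. Plancherel's theorem on the line $\Imag z=d^{-2}$ and (\ref{res}) give
\[
\|\rho^{-1}\varphi\|_2\le Ce^{T/d^2}\|\rho\chi\|_2\le C\|\rho\chi\|_2 .
\]
Also $\|\varphi(t)\|^2=2\int_0^t\Imag\langle\varphi|\chi\rangle\le2\|\rho^{-1}\varphi\|_2\|\rho\chi\|_2$.
This proves (\ref{smooth}) for $\varphi(0)=0$. In particular the map
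$\rho\chi\mapsto\int_0^Te^{\im At}\chi\,\mathrm dt$ has norm at most $C$. Its adjoint is
$\xi\mapsto\rho^{-1}e^{-\im At}\xi$, so $\|\rho^{-1}e^{-\im At}\xi\|_2\le C\|\xi\|$.
The general case follows by linearity.
\end{proof}

\section{Control protocol}\label{sec:protocol}

We show that a bounded number of stages drives any state exactly to one reference state $b$. A
transposition argument then leads from $b$ to the target.

\subsection{Reference state}

We have $\|H(0)-\Delta P\|\le3$ and $|H(0)-\Delta P|_\rho\le C$. So the largest eigenvalue $\Omega$ of $H(0)$
is simple and $|\Omega-\Delta|\le3$. Let $b$ be its normalized eigenvector. Since $\Omega$ is not an eigenvalue of
$\Pi H(0)\Pi$, we may take $b=(e_0+\beta)/\sqrt{1+\|\beta\|^2}$ with
\begin{equation}
\beta=\bigl(\Omega-\Pi H(0)\Pi\bigr)^{-1}\Pi H(0)e_0=\frac{e_1}{\Delta}+O_\rho(\Delta^{-2}).
\end{equation}
The estimate follows from $\Pi H(0)e_0=e_1+O_\rho(\Delta^{-3})$ and the Neumann series in $|\cdot|_\rho$.
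The unitary
\begin{equation}\label{Q}
Q=\exp\Bigl[\frac{\arctan\|\beta\|}{\|\beta\|}\bigl(\ketbra\beta{e_0}-\ketbra{e_0}\beta\bigr)\Bigr]
=1+\frac{\ketbra{e_1}{e_0}-\ketbra{e_0}{e_1}}{\Delta}+O_\rho(\Delta^{-2})
\end{equation}
maps $e_0$ to $b$. Consequently
\begin{equation}\label{Htilde}
\tilde H:=Q^\dagger H(0)Q=\Omega P+\tilde A,\qquad
\tilde A=\Pi\tilde H\Pi=A+O_\rho(\Delta^{-1}).
\end{equation}
Indeed $PQ\Pi=O_\rho(\Delta^{-1})$, so the term $\Delta P$ contributes $O_\rho(\Delta^{-1})$ to $\tilde A$.
By (\ref{rules}), the rest contributes $\Pi(H(0)-\Delta P)\Pi+O_\rho(\Delta^{-1})$.

The estimate (\ref{smooth}) also holds with $\tilde A$ in place of $A$. To see this, include
$(\tilde A-A)\varphi$ in the source. It adds $C\Delta^{-1}\|\rho^{-1}\varphi\|_2$ to the right side, which is
absorbed by the left side.

The operator through which $w$ acts is $M=Q^\dagger H'(0)Q$, where $H'(0)=P-B+R'(0)$. Cauchy's estimate gives
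$R'(0)=O_\rho(\Delta^{-3})$. By (\ref{B}), $\|Bb\|_\rho\le\kappa\|\beta\|_\rho\le C\Delta^{-2}$. By (\ref{Q}),
$\Pi Q^\dagger Pb=-e_1/\Delta+O_\rho(\Delta^{-2})$. Hence
\begin{equation}\label{v}
\Pi Me_0=-\frac v\Delta,\qquad v=e_1+O_\rho(\Delta^{-1}).
\end{equation}
Until Sec.~\ref{sec:target} we describe states in the frame rotated by $Q$, in which the reference state is $e_0$.

\subsection{Control signals}\label{sec:signals}

For $\xi\in\cK$ put $p_\xi(t)=\bra ve^{-\im\tilde At}\ket\xi$. Define the real step function
\begin{equation}\label{signal}
w_\xi(t)=\frac1\delta\int_{k\delta}^{(k+1)\delta}\Imag\bigl[e^{\im\Omega t'}p_\xi(t')\bigr]\,\mathrm dt',
\qquad k\delta\le t<(k+1)\delta .
\end{equation}
It is real-linear in $\xi$, and all our controls will have this form. We measure a step function by
\begin{equation}
\tn w=\|w\|_2+\sup|w|+\sup_t\Bigl|\int_0^tw\Bigr| .
\end{equation}

\begin{lemma}\label{lem:signal}
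For all $\xi\in\cK$, $\ \|w_\xi\|_2^2\ge\frac14\|\xi\|^2$ and $\tn{w_\xi}\le C\|\xi\|$.
\end{lemma}

\begin{proof}
Apply (\ref{smooth}) for $\tilde A$, with initial values $\xi$ and $\tilde A\xi$. This gives
\[
\sup|p_\xi|+\|p_\xi\|_2+\|\dot p_\xi\|_2\le C\|\xi\| .
\]
The difference $e^{-\im\tilde At}\xi-e^{-\im At}\xi$ solves the equation of Lemma~\ref{lem:chain}(b) with zero
initial value and source $(\tilde A-A)e^{-\im\tilde At}\xi$. Together with (\ref{v}), this shows that $p_\xi$
differs from $\bra{e_1}e^{-\im At}\ket\xi$ by at most $C\|\xi\|/\Delta$ in $L^2$.
By (\ref{obs}), $\|p_\xi\|_2\ge(1-C/\Delta)\|\xi\|$. An integration by parts in the oscillating term gives
\[
\bigl\|\Imag[e^{\im\Omega t}p_\xi]\bigr\|_2^2
=\tfrac12\|p_\xi\|_2^2-\tfrac12\re\int_0^Te^{2\im\Omega t}p_\xi^2\,\mathrm dt
\ge\bigl(\tfrac12-C/\Delta\bigr)\|\xi\|^2 .
\]
Averaging over steps changes a function in $L^2$ by at most $\delta$ times the $L^2$ norm of its derivative,
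here by at most $C\delta\Delta\|\xi\|$. This proves the first claim.

Averaging increases none of the three terms of $\tn\cdot$; for the third, it replaces the primitive by
its linear interpolation. The second claim now follows from the bounds on $p_\xi$ and from
\[
\Bigl|\int_0^te^{\im\Omega t'}p_\xi\,\mathrm dt'\Bigr|
\le2\|v\|\,\|(\Omega-\tilde A)^{-1}\|\,\|\xi\|\le C\|\xi\|. \qedhere
\]
\end{proof}

We now fix $\Delta$ so large that all the preceding statements hold. This choice depends only on $\Lambda$,
and it fixes $\delta$ and $\kappa$.

\subsection{Evolution operator of a stage}

For a step function with values $w_1,\dots,w_m$, where $m=T/\delta$, let
\begin{equation}
\cU[w]=e^{\im T\tilde H}\,Q^\dagger e^{-\im\delta H(w_m)}\cdots e^{-\im\delta H(w_1)}Q .
\end{equation}
Then $\cU[0]=1$. By (\ref{Htilde}), the factor $e^{\im T\tilde H}$ does not change the population of $e_0$.
The next lemma says that linear response is accurate on a ball of controls whose radius does not shrink with $N$.

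\begin{lemma}\label{lem:response}
There is $\varepsilon_0>0$, depending only on $\Lambda$, such that for all step functions $w,w'$ with
$\tn w\le\varepsilon_0$,
\begin{equation}\label{taylor}
\|\cU[w]-1-\cU'[0]w\|\le C\tn w^2,\qquad
\|(\cU'[w]-\cU'[0])w'\|\le C\tn w\,\tn{w'},
\end{equation}
and $\|\cU'[0]w'\|\le C\tn{w'}$. Here $\cU'$ is the derivative with respect to $w$.
\end{lemma}

\begin{proof}
Let $w$ be a complex step function with $\varepsilon=\tn w\le1/2$. Put $m_0=\bra{e_0}M\ket{e_0}$ and
\[
F(w)=Q^\dagger\bigl(H(w)-H(0)\bigr)Q-m_0wP .
\]
By Lemma~\ref{lem:block}, (\ref{B}) and Cauchy's estimates, $|m_0|\le C$, $\|F(w)\|_\rho\le C|w|$ and
$|\bra{e_0}F(w)\ket{e_0}|\le C|w|^2$. Write the evolving vector as $\psi=ae_0+\varphi$ with $\varphi\in\cK$.
Then
\[
\im\dot a=(\Omega+m_0w)a+\bra{e_0}F(w)\ket\psi,\qquad
\im\dot\varphi=\tilde A\varphi+\Pi F(w)\psi .
\]
The source terms obey
\[
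|\bra{e_0}F(w)\ket\psi|\le C|w|^2|a|+C|w|\,\|\rho^{-1}\varphi\|,\qquad
\|\Pi F(w)\psi\|_\rho\le C|w|\bigl(|a|+\|\rho^{-1}\varphi\|\bigr).
\]
Let $\alpha=\sup|a|$ and $\gamma=\sup\|\varphi\|+\|\rho^{-1}\varphi\|_2$. The propagator of the homogeneous
equation for $a$ has modulus at most $e^{2|m_0|\varepsilon}$, because the primitive of $w$ is bounded by
$\varepsilon$. Duhamel's formula and the Cauchy--Schwarz inequality for $a$, and (\ref{smooth}) for $\varphi$,
give
\[
\alpha\le C\bigl(|a(0)|+\varepsilon^2\alpha+\varepsilon\gamma\bigr),\qquad
\gamma\le C\bigl(\|\varphi(0)\|+\varepsilon\alpha+\varepsilon\gamma\bigr).
\]
For $\varepsilon\le2\varepsilon_0$, with $\varepsilon_0$ small enough, it follows that
$\alpha+\gamma\le C\|\psi(0)\|$.

So $\cU$ is holomorphic and bounded by $C$ on the complex ball $\tn w<2\varepsilon_0$. Apply Cauchy's estimates
on complex lines and planes in this ball. They bound the first and second derivatives of $\cU$ by a constant
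on the ball of radius $\varepsilon_0$. This proves the lemma.
\end{proof}

The first derivative is
\[
\cU'[0]w=-\im\int_0^Tw(t)\,e^{\im\tilde Ht}Me^{-\im\tilde Ht}\,\mathrm dt .
\]
For a real step function $w$ it is anti-Hermitian. From (\ref{v}) and (\ref{signal}) we obtain, for $\xi\in\cK$,
\begin{equation}\label{linear}
\re\bra\xi\cU'[0]w\ket{e_0}=-\re\bra{e_0}\cU'[0]w\ket\xi=\frac1\Delta\int_0^Tw\,w_\xi\,\mathrm dt,
\qquad \re\bra{e_0}\cU'[0]w\ket{e_0}=0 .
\end{equation}

\subsection{Recursion relation of amplitudes between stages}

Let the normalized state before the $k$-th stage be $\psi_k=a_ke_0+\varphi_k$, with $\varphi_k\in\cK$ and the global
phase chosen so that $a_k\ge0$. In this stage we apply
\begin{equation}\label{rule}
w=-\varepsilon\,w_{\varphi_k},
\end{equation}
where $\varepsilon>0$ is a small constant. The state $\psi_k$ is computed from the initial state, so no
measurement is involved. Lemma~\ref{lem:signal}, (\ref{taylor}) and (\ref{linear}) give
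\[
a_{k+1}\ge\re\bra{e_0}\cU[w]\ket{\psi_k}
\ge a_k+\frac\varepsilon{4\Delta}\|\varphi_k\|^2-C\varepsilon^2\|\varphi_k\|^2
\ge a_k+\frac\varepsilon{8\Delta}\|\varphi_k\|^2,
\]
once $\varepsilon$ is small enough in terms of $\Lambda$. This includes the case $a_k=0$. Since
$\|\varphi_k\|^2=1-a_k^2\ge1-a_k$, we find
\begin{equation}\label{decay}
1-a_{k+1}\le\Bigl(1-\frac\varepsilon{8\Delta}\Bigr)(1-a_k),\qquad
\|\varphi_{k+1}\|^2\le2\Bigl(1-\frac\varepsilon{8\Delta}\Bigr)^k .
\end{equation}
The rate does not depend on $N$ or on the initial state.

\subsection{Determination of the last control parameters}

One more stage removes the remaining error exactly. Define a real-linear map on $\cK$ by
$\cG\xi=\Pi\,(\cU'[0]w_\xi)\,e_0$. By (\ref{linear}),
\begin{equation}
\re\langle\xi'|\cG\xi\rangle=\frac1\Delta\int_0^Tw_{\xi'}w_\xi\,\mathrm dt .
\end{equation}
Lemma~\ref{lem:signal} shows that $\cG$ is invertible and $\|\cG^{-1}\|\le4\Delta$.

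Let $\psi=ae_0+\varphi$ be the current state, with $a\ge0$, so that $\|\psi-e_0\|\le\sqrt2\|\varphi\|$.
Put $\Phi(\xi)=\Pi\,\cU[w_\xi]\psi$. Then $\Phi(0)=\varphi$, and Lemmas~\ref{lem:signal} and \ref{lem:response} give
\[
\|\Phi'(\xi)-\cG\|\le C\bigl(\|\xi\|+\|\varphi\|\bigr)
\]
for small $\|\xi\|$. Choose $r>0$, depending only on $\Lambda$, so that this bound is valid and at most
$1/(8\Delta)$ whenever $\|\xi\|,\|\varphi\|\le r$. By (\ref{decay}), a number of stages depending only on
$\Lambda$ achieves $\|\varphi\|\le r/(8\Delta)$. The map
\begin{equation}\label{iteration}
\xi\ \longmapsto\ \xi-\cG^{-1}\Phi(\xi)
\end{equation}
then has Lipschitz constant at most $1/2$ on the ball $\|\xi\|\le r$, and it moves the origin by at most $r/2$.
It is therefore a contraction of this ball into itself. Its iterates converge geometrically to a point $\xi_*$ with
$\Phi(\xi_*)=0$. The stage with control $w_{\xi_*}$ takes $\psi$ exactly to $e_0$, up to a phase.

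\subsection{Target state}\label{sec:target}

Return to the laboratory frame. We have shown that any state, and in particular $\psi_{\rm in}$, is driven
exactly to $b$ by at most $C$ stages, that is, by at most $Cd^2$ blocks.

The argument used only the properties of $H(w)$ listed in Lemma~\ref{lem:block}. The transposed family
$H(w)^{\mathsf T}$ has the same properties, because $X$, $P$ and $B$ are symmetric and
$\|R^{\mathsf T}\|_\rho=\|R\|_\rho$. Its reference state is the complex conjugate $\bar b$. Hence there are real
numbers $w_1,\dots,w_K\in(-1,1)$, with $K\le Cd^2$, such that
\[
e^{-\im\delta H(w_K)^{\mathsf T}}\cdots e^{-\im\delta H(w_1)^{\mathsf T}}\,\bar\psi_{\rm out}\propto\bar b .
\]
Taking complex conjugates and inverting, we get
\begin{equation}
e^{-\im\delta H(w_1)}\cdots e^{-\im\delta H(w_K)}\,b\propto\psi_{\rm out}.
\end{equation}
So ordinary blocks with parameters $w_K,\dots,w_1$, applied in this order, take $b$ to the target.

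The whole protocol has at most $Cd^2$ blocks. Their parameters come from (\ref{signal}), (\ref{rule}) and
(\ref{iteration}), and the pulse widths from (\ref{width}) and (\ref{block}). Each block has four cycles,
contains $8l$ pulses and lasts a laboratory time $8\pi(l+1)/\mu$, where $l\le C(1+\mu/(\cE d))$. Therefore
\[
\mathcal N\le C\Bigl(d^2+\frac{\mu d}{\cE}\Bigr),\qquad
\mathcal T\le C\Bigl(\frac{d^2}{\mu}+\frac d\cE\Bigr).
\]
With (\ref{dsize}), this proves part (i) of the theorem.

\section{Lower bounds}\label{sec:lower}

The pure states form a manifold of dimension $2N-2$. A countable union of smooth images of spaces of smaller
dimension has measure zero in it. A cycle has only one continuous parameter, so almost every target needs at least
$2N-2$ cycles. A general field with $\mathcal N$ pulses is described by $\mathcal N$ amplitudes,
$\mathcal N$ widths and $\mathcal N+1$ pauses. So almost every target needs $3\mathcal N+1\ge2N-2$, which implies
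$\mathcal N\ge N/6$.

To pass from $\ket1$ to $\ket N$, the expectation $\nu=\langle H_0\rangle/\mu$ must rise from $0$ to $N-1$. It is
constant during pauses. During a pulse $\mu\nu+f\langle V\rangle$ is conserved and $\|V\|\le2d$, so $\nu$ changes
by at most $4\cE d/\mu$. At all times $|\dot\nu|\le\cE\|[V,H_0]\|/\mu\le2\cE d$. With (\ref{dsize}), these two facts give
(\ref{lower}). This proves part (ii).

\section{Conclusion}\label{sec:conclusion}

We have constructed an exact square pulse protocol for equally spaced ladders that satisfy (\ref{hyp}), in
every dimension and with a single field. It needs $O(N)$ cycles, the same order as the $N-1$ cycles
of \cite{tang} for systems with separately addressable transitions. Its number of pulses is of optimal
order at every amplitude, and its duration is of optimal order when $\cE\sqrt N\le\mu$.

We add two remarks. (1) A cycle may be replaced by the ideal operator
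$e^{-\im s(X\cos\theta+Y\sin\theta)}$. The path of a block then has straight sides, and
Lemma~\ref{lem:block} and all later steps still hold. For the oscillator, any state is therefore prepared
exactly by $O(N)$ displacements $\exp(\alpha\hat a^\dagger-\bar\alpha\hat a)$ built from the truncated
annihilation operator $\hat a$, each with $|\alpha|=O(N^{-1/2})$. This is the rotating wave model of a blockaded cavity.
(2) The result concerns the scaling with $N$, $\mu$ and $\cE$. We have not optimized the constants. The proof gives a
large $C$ and a small $\kappa$, so we make no claim that the protocol is faster than numerically optimized
pulses at small $N$.

Three questions remain open here. For $\cE\sqrt N\gg\mu$ we do not know whether the time $N/\mu$ in
(\ref{upper}) can be reduced. Ladders outside (\ref{hyp}), such as those with constant couplings, need a
replacement for the inequality (\ref{comm}). Finally, it is natural to ask whether $O(N^2)$ cycles produce every
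unitary operator of these systems.

\begin{thebibliography}{99}

\bibitem{sgrr} S. G. Schirmer, A. D. Greentree, V. Ramakrishna and H. Rabitz,
J. Phys. A {\bf 35}, 8315 (2002).

\bibitem{tang0} J. Tang and H. C. Fu, Commun. Theor. Phys. {\bf 60}, 731 (2013).

\bibitem{raimond} J.-M. Raimond {\it et al.}, Phys. Rev. A {\bf 86}, 032120 (2012).

\bibitem{signoles} A. Signoles {\it et al.}, Nat. Phys. {\bf 10}, 715 (2014).

\bibitem{bretheau} L. Bretheau, P. Campagne-Ibarcq, E. Flurin, F. Mallet and B. Huard,
Science {\bf 348}, 776 (2015).

\bibitem{chakram} S. Chakram {\it et al.}, Nat. Phys. {\bf 18}, 879 (2022).

\bibitem{tang} J. Tang and H. C. Fu, {\it Control protocol of finite dimensional quantum systems using
alternating square pulse}, arXiv:1312.5014.

\bibitem{sfs} S. G. Schirmer, H. Fu and A. I. Solomon, Phys. Rev. A {\bf 63}, 063410 (2001).

\bibitem{fss} H. Fu, S. G. Schirmer and A. I. Solomon, J. Phys. A {\bf 34}, 1679 (2001).

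\bibitem{dalessandro} D. D'Alessandro, arXiv:quant-ph/0111133; J. Phys. A {\bf 42}, 395301 (2009).

\bibitem{lloyd} S. Lloyd and R. Maity, {\it Efficient implementation of unitary transformations},
arXiv:1901.03431.

\bibitem{lee} J. Lee, C. Arenz, D. Burgarth and H. Rabitz, J. Phys. A {\bf 53}, 125304 (2020).

\bibitem{law} C. K. Law and J. H. Eberly, Phys. Rev. Lett. {\bf 76}, 1055 (1996).

\bibitem{krastanov} S. Krastanov {\it et al.}, Phys. Rev. A {\bf 92}, 040303 (2015).

\bibitem{yuan} M. Yuan, A. Seif, A. Lingenfelter, D. I. Schuster, A. A. Clerk and L. Jiang,
{\it Universal control in bosonic systems with weak Kerr nonlinearities}, arXiv:2312.15783.

\bibitem{facchi} P. Facchi and S. Pascazio, J. Phys. A {\bf 41}, 493001 (2008).

\bibitem{burgarth} D. Burgarth and V. Giovannetti, Phys. Rev. Lett. {\bf 99}, 100501 (2007).

\bibitem{magnus} W. Magnus, Commun. Pure Appl. Math. {\bf 7}, 649 (1954).

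\bibitem{kato} T. Kato, Math. Ann. {\bf 162}, 258 (1966).

\bibitem{lions} J.-L. Lions, SIAM Rev. {\bf 30}, 1 (1988).

\bibitem{mrt} M. Mirrahimi, P. Rouchon and G. Turinici, Automatica {\bf 41}, 1987 (2005).

\bibitem{beauchard} K. Beauchard and C. Laurent, J. Math. Pures Appl. {\bf 94}, 520 (2010).

\end{thebibliography}

\end{document}
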